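\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lip}{\textnormal{Lip}(S^{n-1})}
\newcommand{\norm}[1]{\|{#1}\|_{\textnormal{Lip}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Integral representation of valuations on $\Lip$]{Integral representation of valuations on Lipschitz functions on spheres of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\tau$-continuous, rotation invariant valuations on the space of Lipschitz functions on $S^{n-1}$, for every $n\geq2$. They are the functionals $\int K(f,\|\nabla f\|)$, where $K$ ranges over an explicit class of possibly discontinuous kernels. This answers a question of Colesanti, Pagnini, Tradacete and Villanueva. Without any invariance, we prove that every $\tau$-continuous valuation has an integral representation on each norm-bounded set, and we construct one which has no such representation on the whole space.
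\end{abstract}

\subjclass[2020]{52B45, 26A16, 28A15, 49J45}
\keywords{Valuations, Lipschitz functions, local functionals, integral representation}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

A real function $V$ on a family of sets is a \textit{valuation} if $V(A\cup B)+V(A\cap B)=V(A)+V(B)$ whenever the four sets belong to the family. The model for classification results in this area is Hadwiger's theorem on convex bodies (see \cite{Schneider}). On a lattice of functions, union and intersection are replaced by pointwise maximum and minimum, and the defining identity becomes
$$
V(f\vee g)+V(f\wedge g)=V(f)+V(g).
$$
We refer to \cite{Ludwig} for a survey. Continuous valuations on continuous functions on the sphere were classified by Villanueva \cite{Villanueva} and by Tradacete and Villanueva \cite{TV}, and the measure-valued case was treated recently in \cite{ILTV}. Here we consider the space $\Lip$ of Lipschitz functions, on which a valuation may also depend on the gradient.

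Throughout, $n\geq2$, $S=S^{n-1}$ and $\R_+=[0,\infty)$. We denote by $d$ the geodesic distance and by $B(x,r)$ its open balls. The Hausdorff measure $H^{n-1}$ is normalized to have total mass one; we write $|E|$ for $H^{n-1}(E)$ and $dx$ for $dH^{n-1}(x)$. For $f\in\Lip$, let $\nabla f$ be the spherical gradient, let $L(f)=\|\nabla f\|_\infty$ be the Lipschitz constant with respect to $d$, and let $\norm{f}=\max\{\|f\|_\infty,L(f)\}$. A sequence $(f_k)$ \textit{$\tau$-converges} to $f$ if $f_k\to f$ uniformly, $\sup_kL(f_k)<\infty$ and $\nabla f_k\to\nabla f$ a.e. A functional $V$ is \textit{$\tau$-continuous} if $V(f_k)\to V(f)$ for all such sequences, and \textit{rotation invariant} if $V(f\circ R)=V(f)$ for all $R\in\mathbf O(n)$.

Colesanti, Pagnini, Tradacete and Villanueva \cite{CPTV2} asked whether all $\tau$-continuous, rotation invariant valuations are of the form
\begin{equation}\label{eq:VK}
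V_K(f)=\int_{S}K(f(x),\|\nabla f(x)\|)\,dx.
\end{equation}
Their main theorem gives this formula when $n=2$ and $f$ is piecewise linear. The joint measurability of $K$, the formula for general $f$ and the case $n\geq3$ were left open. They also characterized the uniformly $\tau$-continuous invariant valuations on the circle, and observed that $K$ need not be continuous. To our knowledge, the classification results available for $n\geq3$ assume invariance under the addition of linear functions. With rotation invariance this leaves a three-dimensional space \cite{CPTV1}. Without it, Colesanti, Knoerr and Pagnini \cite{CKP} obtained a homogeneous decomposition and integral formulas on a dense subspace.

We answer the question in every dimension and determine which kernels occur. Call a Borel function $K:\R\times\R_+\to\R$ \textit{admissible} if
\begin{itemize}
\item[(K1)] $K$ is bounded on bounded sets;
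\item[(K2)] $K(\lambda,\cdot)$ is continuous for every $\lambda\in\R$;
\item[(K3)] $K$ is jointly continuous at every point of $\R\times\{0\}$.
\end{itemize}

\begin{restatable}{theorem}{main}\label{t:main}
Let $n\geq2$. A map $V:\Lip\to\R$ is a $\tau$-continuous, rotation invariant valuation if and only if there is an admissible kernel $K$ such that $V(f)=V_K(f)$ for every $f\in\Lip$. Two admissible kernels $K$, $K'$ define the same valuation if and only if $K(\lambda,\cdot)=K'(\lambda,\cdot)$ for a.e. $\lambda\in\R$.
\end{restatable}

If invariance is dropped, the natural formula is
\begin{equation}\label{eq:general}
V(f)=\int_S K(x,f(x),\nabla f(x))\,dx,
\end{equation}
with $K$ defined on $\mathcal J=\{(x,\lambda,p)\in S\times\R\times\R^n:\langle p,x\rangle=0\}$. The next two results show that it always holds on bounded sets, but may fail on the whole space.

\begin{theorem}\label{t:bounded}
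Let $V:\Lip\to\R$ be a $\tau$-continuous valuation and $M>0$. There is a Borel function $K:\mathcal J\to\R$ such that \eqref{eq:general} holds whenever $\norm f\leq M$, and the corresponding integrands form a bounded subset of $L^1(S)$.
\end{theorem}

\begin{theorem}\label{t:example}
For every $n\geq2$ there is a $\tau$-continuous valuation $V:\Lip\to\R$ for which no function $K:\mathcal J\to\R$ satisfies \eqref{eq:general}, with an integrable integrand, for all $f\in\Lip$.
\end{theorem}

Formulas like \eqref{eq:general} are classical for \textit{local functionals} $F(f,E)$, which are assumed to be measures in a set variable $E$; see Buttazzo and Dal Maso \cite{BD}, Alberti \cite{Alberti} and, for convex functions, Knoerr \cite{Knoerr}. A valuation has no set variable, and most of our work consists in providing one.

The paper is organized as follows. Section \ref{s:bounded} contains basic facts on norm-bounded sets. In Section \ref{s:measures} we use the Hahn--Banach theorem to write $V(f)$ as the total mass of a measure $\nu_f$ which depends locally on $f$. In Section \ref{s:ac} we make these measures absolutely continuous by averaging. In Section \ref{s:kernel} we show that their densities are given by a kernel, which proves Theorem \ref{t:bounded}. Theorem \ref{t:main} is proved in Section \ref{s:invariant} and Theorem \ref{t:example} in Section \ref{s:example}.

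We will use the following standard facts (cf. \cite{EG}). For Lipschitz functions, $\nabla f=\nabla g$ a.e. on $\{f=g\}$, and $\nabla f=0$ a.e. on $f^{-1}(N)$ if $N\subset\R$ is null. By \textit{Vitali's lemma}, a family of balls with bounded radii has a countable disjoint subfamily such that each ball of the family, of radius $r$, lies in the fivefold dilate of a selected ball of radius at least $r/2$. By the \textit{differentiation theorem}, if $\mu\geq0$ is a finite Borel measure on $S$, then $\lim_{r\to0}\mu(B(x,r))/|B(x,r)|$ exists in $(0,\infty]$ for $\mu$-a.e. $x$, and it is infinite a.e. with respect to the singular part of $\mu$.

\section{$\tau$-continuous valuations on norm-bounded sets}\label{s:bounded}

We endow the lattice $X_M=\{f\in\Lip:\norm f\leq M\}$ with the metric
$$
d_\tau(f,g)=\|f-g\|_\infty+\|\nabla f-\nabla g\|_1 .
$$
A functional is $\tau$-continuous if and only if it is continuous on every $X_M$ \cite[Lemma 2.2]{CPTV2}. Indeed, bounded a.e. convergence implies $L^1$ convergence, which implies a.e. convergence along a subsequence. The next lemma is essentially \cite[Lemma 3.2]{CPTV2}. We give a short proof, since we need it for valuations defined only on $X_M$.

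\begin{lemma}\label{l:bounded}
Every continuous valuation $V:X_M\to\R$ is bounded.
\end{lemma}

\begin{proof}
The constants form a compact subset of $X_M$, so there are $C>0$ and $m\in\N$ such that $|V|\leq C$ within distance $3M/m$ of this set. Let $f\in X_M$. Combining equally spaced points with the $m$-quantiles of $f$, we find $-M=a_0<\dots<a_p=M$, with $p\leq2m$, such that $a_j-a_{j-1}\leq2M/m$ and $|\{a_{j-1}<f<a_j\}|\leq1/m$. Then $f_j=(f\wedge a_j)\vee a_{j-1}$ satisfies $d_\tau(f_j,a_j)\leq3M/m$, and
$$
V(f\wedge a_j)-V(f\wedge a_{j-1})=V(f_j)-V(a_{j-1}).
$$
Summing over $j$ gives $|V(f)|\leq(4m+1)C$.
\end{proof}

For Lipschitz functions $f$, $g$ and $\rho\geq0$, we set
$$
[f,g,\rho]=\big(g\wedge(f+\rho)\big)\vee(f-\rho).
$$
This function lies between $f$ and $g$. It equals $g$ where $|g-f|\leq\rho$ and $f$ where $\rho=0$. At a.e. point its gradient is $\nabla g$ or $\nabla f\pm\nabla\rho$, so its norm is at most $\max\{\norm g,\norm f+L(\rho)\}$.

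Whenever $0<M<M'$ are given, we will use the constants
$$
\eta=\frac{M'-M}2,\qquad M_1=M+\eta,\qquad c_0=1+3M',\qquad A=2+\frac{2c_0+4M'}{\eta}.
$$
For $z=(x,\lambda)\in S\times\R$ and $r>0$, we consider the class
$$
\F(z,r)=\{g\in X_{M_1}:|g(x)-\lambda|\leq c_0r\}.
$$

\begin{lemma}\label{l:glue}
Let $z_i=(x_i,\lambda_i)$ and $r_i>0$, $1\leq i\leq m$, be such that the balls $B(x_i,Ar_i)$ are disjoint. Suppose that $f,g_i\in\F(z_i,r_i)$ for every $i$. Define
$$
g=\big[f,g_i,\eta\,(Ar_i-d(\cdot,x_i))^+\big]\quad\text{on }B(x_i,Ar_i),
$$
and $g=f$ outside these balls. Then $g\in X_{M'}$, and $g=g_i$ on $B(x_i,2r_i)$.
\end{lemma}

\begin{proof}
The pieces agree with $f$ on the boundaries of the balls, and $M_1+\eta=M'$. On $B(x_i,2r_i)$ we have $|g_i-f|\leq(2c_0+4M')r_i=\eta(A-2)r_i$.
\end{proof}

\section{The representing measures $\nu_f$}\label{s:measures}

\begin{definition}
A {\em localization} of $V:X_M\to\R$ is a family $\nu=(\nu_f)_{f\in X_M}$ of signed Borel measures on $S$ such that
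\begin{enumerate}
\item $\nu_f(S)=V(f)$ for every $f$;
\item if $f=g$ on an open set $U$, then the restrictions of $\nu_f$ and $\nu_g$ to $U$ coincide;
\item $\|\nu\|:=\sup_f|\nu_f|(S)<\infty$.
\end{enumerate}
It is {\em absolutely continuous} if $\nu_f\ll H^{n-1}$ for every $f$.
\end{definition}

\begin{proposition}\label{p:HB}
Every bounded valuation $V:X_M\to\R$ has a localization with $\|\nu\|\leq3\sup|V|$.
\end{proposition}

\begin{proof}
Let $C=\sup|V|$, and let $e_f:S\times\R\to\{0,1\}$ be the characteristic function of the graph of $f$. We claim that, for finite sums with $f_i,g_j\in X_M$, $a_i\in\R$ and $c_j\geq0$,
\begin{equation}\label{eq:HB}
\Big|\sum_ia_ie_{f_i}\Big|\leq\sum_jc_je_{g_j}\quad\Longrightarrow\quad\Big|\sum_ia_iV(f_i)\Big|\leq3C\sum_jc_j .
\end{equation}

A list $u_1,\dots,u_p\in X_M$ can be sorted pointwise by finitely many exchanges $(u,u')\mapsto(u\wedge u',u\vee u')$, and these preserve $\sum V(u_i)$. Hence this sum depends only on the multisets $\{u_1(x),\dots,u_p(x)\}$, $x\in S$.

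Suppose first that the coefficients in \eqref{eq:HB} are integers. List the functions $f_i$ and $g_j$ with multiplicities $|a_i|$ and $c_j$. Call $u_1,\dots,u_p$ those with a positive coefficient and $h_1,\dots,h_q$ those with a negative one. The hypothesis gives
$$
0\leq\sum_{i}e_{u_i}-\sum_{i}e_{h_i}\leq2\sum_jc_je_{g_j}.
$$
Thus, for every $x$, the multiset $\{h_i(x)\}$ is contained in $\{u_i(x)\}$. Summing over the line $\{x\}\times\R$, we also get $p-q\leq2\sum c_j$. Let $k_1(x)\leq\dots\leq k_{p-q}(x)$ be the remaining values. They are the ordered roots of the monic polynomial $\prod(t-u_i(x))/\prod(t-h_i(x))$, whose coefficients are continuous in $x$. So each $k_l$ is continuous. For $y$ close to $x$ it follows that $k_l(y)=u_i(y)$ for some $i$ with $u_i(x)=k_l(x)$, whence $|k_l(y)-k_l(x)|\leq Md(x,y)$. Applying this along geodesics gives $k_l\in X_M$. By the remark on sorting,
$$
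\sum_ia_iV(f_i)+\sum_jc_jV(g_j)=\sum_iV(u_i)-\sum_iV(h_i)=\sum_lV(k_l),
$$
and \eqref{eq:HB} follows. Rational coefficients are handled by scaling. For real ones, replace $a_i$ by rationals within a rational distance $\eps$, increase the $c_j$ by at most $\eps$ to rationals, add $\eps\sum e_{f_i}$ to the majorant, and let $\eps\to0$.

Let $\mathcal E$ be the span of the functions $\varphi(x)e_f(x,\lambda)$, with $\varphi\in C(S)$ and $f\in X_M$. It carries the seminorm
$$
\|F\|=\inf\Big\{\sum c_j:|F|\leq\sum c_je_{g_j},\ c_j\geq0,\ g_j\in X_M\Big\}.
$$
By \eqref{eq:HB}, the assignment $e_f\mapsto V(f)$ gives a well-defined linear functional of norm at most $3C$ on the span of the $e_f$. Let $\Theta$ be a Hahn--Banach extension to $\mathcal E$. As $\|\varphi e_f\|\leq\|\varphi\|_\infty$, the formula $\int\varphi\,d\nu_f=\Theta(\varphi e_f)$ defines a measure with variation at most $3C$ and mass $V(f)$. Finally, if $f=g$ on the support of $\varphi$, then $\varphi e_f=\varphi e_g$, which gives locality.
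\end{proof}

Although these measures are not canonical, they inherit continuity from $V$. The proof adapts De Giorgi's device of averaging over many cut-off layers (cf. \cite{DalMaso}).

\begin{lemma}\label{l:layers}
Let $0<M<M'$ and let $\nu$ be a localization of a continuous valuation $V:X_{M'}\to\R$. Suppose that $f_k\to f$ in $X_M$ and that $\varphi_k:S\to[0,1]$ are Lipschitz functions with $\|(f_k-f)\nabla\varphi_k\|_\infty\to0$. Then
$$
\int\varphi_k\,d(\nu_{f_k}-\nu_f)\to0.
$$
In particular, $(\varphi,f)\mapsto\int\varphi\,d\nu_f$ is continuous on $C(S)\times X_M$.
\end{lemma}

\begin{proof}
Take Lipschitz functions $\zeta,\tilde\zeta:\R\to[0,1]$ such that $\zeta=0$ on $(-\infty,\frac13]$, $\zeta=1$ on $[\frac23,\infty)$, and $\tilde\zeta$ is $1$-periodic and equal to $\zeta$ on $[\frac14,\frac34]$. Fix $m\in\N$ and set, for $0\leq j<m$,
$$
g_{k,j}=f+\zeta(m\varphi_k-j)(f_k-f),\qquad h_k=f+\tilde\zeta(m\varphi_k)(f_k-f).
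$$
For large $k$ these functions belong to $X_{M'}$, and $g_{k,j}\to f$. The function $g_{k,j}$ equals $f$ on $\{m\varphi_k-j<\frac13\}$, equals $f_k$ on $\{m\varphi_k-j>\frac23\}$, and equals $h_k$ on $U_{k,j}=\{\frac14<m\varphi_k-j<\frac34\}$. These sets are open, so
$$
V(g_{k,j})-V(f)=(\nu_{f_k}-\nu_f)\big(\{m\varphi_k\geq j+\tfrac34\}\big)+(\nu_{h_k}-\nu_f)(U_{k,j}).
$$
Now average over $j$. The sets $U_{k,j}$ are disjoint, and the average of the functions $\chi_{\{m\varphi_k\geq j+3/4\}}$ differs from $\varphi_k$ by at most $1/m$. Therefore
$$
\limsup_k\Big|\int\varphi_k\,d(\nu_{f_k}-\nu_f)\Big|\leq\frac{4\|\nu\|}m ,
$$
and $m$ is arbitrary. For the last assertion, take $\varphi_k$ independent of $k$ and use the density of Lipschitz functions in $C(S)$.
\end{proof}

Given $0<M<M'$ and a localization $\nu$ on $X_{M'}$, we define, for $z=(x,\lambda)$,
$$
\kappa(z,r)=\sup\{|\nu_g|(B(x,r)):g\in\F(z,r)\},
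$$
with the convention $\sup\emptyset=0$.

\begin{lemma}\label{l:packing}
In this situation the following hold.
\begin{itemize}
\item[(i)] If the balls $B(x_i,Ar_i)$ are disjoint and the classes $\F(z_i,r_i)$ have a common element, then $\sum_i\kappa(z_i,r_i)\leq\|\nu\|$.
\item[(ii)] For $|\lambda|\leq M$ and $0<r\leq1$ there is a Borel function $\psi:S\to\R_+$ such that $\int\psi\,dx\leq C\|\nu\|r^{n-1}$, with $C=C(n,A)$, and
$$
|\nu_g|(B(y,r))\leq\psi(y)\quad\text{whenever $g\in X_{M_1}$ and $g(y)=\lambda$.}
$$
\end{itemize}
\end{lemma}

\begin{proof}
Given finitely many $g_i\in\F(z_i,r_i)$, the function $g$ of Lemma \ref{l:glue} satisfies $\sum|\nu_{g_i}|(B(x_i,r_i))\leq|\nu_g|(S)$. This proves (i).

For (ii), take a maximal $r$-separated set $\{y_j\}\subset S$ and put
$$
\psi=\sum_j\kappa((y_j,\lambda),2r)\,\chi_{B(y_j,r)}.
$$
Every $y$ lies in some $B(y_j,r)$. Then $B(y,r)\subset B(y_j,2r)$, and $g(y)=\lambda$ implies $g\in\F((y_j,\lambda),2r)$. This gives the pointwise bound. The $y_j$ can be split into a number of classes bounded in terms of $n$ and $A$, in each of which the balls $B(y_j,2Ar)$ are disjoint. The integral bound follows by applying (i) to each class, the common element being the constant $\lambda$.
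\end{proof}

\section{Absolute continuity of the representing measures}\label{s:ac}

We will average bounded families of measures which are weak$^*$ continuous in a parameter. By the monotone class theorem, the value of such a family on a fixed Borel set is a Borel function of the parameter, so the averages are well defined. We begin with the invariant case, which is all that Theorem \ref{t:main} requires.

\begin{proposition}\label{p:invariant}
Let $V$ be a $\tau$-continuous, rotation invariant valuation on $\Lip$ and $M>0$. Then $V|_{X_M}$ has a localization $\bar\nu$ such that $\bar\nu_{f\circ R}(R^{-1}E)=\bar\nu_f(E)$ for all $R\in\mathbf O(n)$, and
$$
|\bar\nu_f|(B(x,r))\leq Cr^{n-1}\qquad(f\in X_M,\ x\in S,\ 0<r\leq1)
$$
for some $C>0$. In particular, $\bar\nu$ is absolutely continuous.
\end{proposition}

\begin{proof}
Lemma \ref{l:bounded} and Proposition \ref{p:HB} give a localization $\nu$ on $X_{M+1}$. For $f\in X_M$, the map $R\mapsto f\circ R$ is continuous into $X_M$. By Lemma \ref{l:layers} we can define
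$$
\bar\nu_f(E)=\int_{\mathbf O(n)}\nu_{f\circ R}(R^{-1}E)\,dR,
$$
where $dR$ is the Haar probability. This is a localization of $V$ with the required equivariance. If $\psi$ is given by Lemma \ref{l:packing}(ii) for $\lambda=f(x)$, then
$$
|\bar\nu_f|(B(x,r))\leq\int_{\mathbf O(n)}\psi(R^{-1}x)\,dR=\int_S\psi\,dx\leq Cr^{n-1}.
$$
\end{proof}

In general, averaging changes the valuation. We will therefore average only over a region of $S\times\R$ which carries all the singular parts and has little influence on $V$. The averaging itself resembles de Rham's regularization of currents.

\begin{lemma}\label{l:approx}
Let $0<M<M'$, $\eps>0$, and let $\nu$ be a localization of a continuous valuation $V:X_{M'}\to\R$. There is a continuous valuation $V':X_M\to\R$, with $|V-V'|\leq\eps$ on $X_M$, which has an absolutely continuous localization $\nu'$ with $\|\nu'\|\leq\|\nu\|$.
\end{lemma}

\begin{proof}
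Set $D=5A+2/\eta$ and $T=(1+\|\nu\|)/\eps$. For $z=(x,\lambda)$, let
$$
\omega(z,r)=\sup\{V(g)-V(h):g,h\in\F(z,r),\ g=h\text{ outside }B(x,r)\}.
$$
Call a pair $(z,r)$, with $0<r\leq1$, \textit{bad} if $\kappa(z,r)>T\omega(z,Dr)$. Its \textit{box} is $B(x,r)\times(\lambda-r,\lambda+r)$. Let $\Omega$ be the union of the boxes of all bad pairs.

Write $\Omega=\bigcup_{j\geq1}\{\phi_j>0\}$, where each $\phi_j:S\times\R\to[0,1]$ is smooth and supported in the box of a bad pair, of radius $s_j$. Put $\delta=\sum t_j\phi_j$ with $0<t_j\leq2^{-j}s_j/(2M_1)$; if $\Omega=\emptyset$, put $\delta=0$. Then $\{\delta>0\}=\Omega$, and
\begin{equation}\label{eq:delta}
\text{each $z'\in\Omega$ lies in the box of a bad pair of radius $r\geq2M_1\delta(z')$.}
\end{equation}
By decreasing the $t_j$, we can make $\delta$ smooth, with $C^1$ norm as small as we wish.

\smallskip
\textit{Step 1. For $f\in X_{M_1}$, the measure $\nu_f$ is absolutely continuous on $Z_f=\{x:(x,f(x))\notin\Omega\}$.}

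Let $\mu=|\nu_f|$, let $Z\subset Z_f$ be compact with $|Z|=0$, and let $b=5AD$. If $\mu(B(x,br))>b^n\mu(B(x,r))$ for all small $r$, then $\mu(B(x,r))=O(r^n)$. By the differentiation theorem, such points $x$ form a $\mu$-null set. Hence, given $0<r_0<1$, Vitali's lemma provides $x_i\in Z$ and $r_i<r_0$ such that the balls $B(x_i,ADr_i)$ are disjoint and
$$
\mu(Z)\leq\sum_i\mu(B(x_i,br_i))\leq b^n\sum_i\mu(B(x_i,r_i))\leq b^nT\sum_i\omega(z_i,Dr_i).
$$
Here $z_i=(x_i,f(x_i))$, and the last inequality holds because $(z_i,r_i)$ is not bad.

For finitely many $i$, take $g_i,h_i$ as in the definition of $\omega(z_i,Dr_i)$. Glue the $g_i$, and separately the $h_i$, to $f$ by Lemma \ref{l:glue} with radii $Dr_i$. The resulting functions $g,h\in X_{M'}$ agree outside $\bigcup B(x_i,Dr_i)$. By locality,
$$
V(g)-V(h)=\sum_i(\nu_{g_i}-\nu_{h_i})(B(x_i,2Dr_i))=\sum_i\big(V(g_i)-V(h_i)\big).
$$
Both $g$ and $h$ are within $\eta ADr_0$ of $f$, and equal $f$ outside the $ADr_0$-neighborhood of $Z$. So they tend to $f$ in $X_{M'}$ as $r_0\to0$, uniformly in all the choices made. Thus $\sum\omega(z_i,Dr_i)\to0$ and $\mu(Z)=0$. Inner regularity finishes this step.

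\smallskip
\textit{Step 2. If $f\in X_M$, $g\in X_{M_1}$ and $|g(y)-f(y)|\leq2M_1\delta(y,f(y))$ for all $y$, then $|V(g)-V(f)|\leq\eps$.}

Consider the bad pairs $((x,\lambda),r)$ whose boxes meet the graph of $f$. They satisfy $|f(x)-\lambda|\leq(1+M)r$, so $f\in\F((x,\lambda),r)$. Apply Vitali's lemma to the balls $B(x,Ar)$, call $(z_i,r_i)$ the selected pairs, and put $\rho_i=\eta(Dr_i-d(\cdot,x_i))^+$. We have $\rho_i\geq2r_i$ on $B(x_i,5Ar_i)$. By \eqref{eq:delta}, whenever $g(y)\neq f(y)$ there is thus an $i$ with $|g(y)-f(y)|\leq\rho_i(y)$. Define
$$
f_0=f,\qquad f_m=\big[f,g,\max_{i\leq m}\rho_i\big]\in X_{M_1}.
$$
The sets $\{f_m=g\}$ increase to $S$. Hence $f_m\to g$ in $X_{M_1}$, or the sequence is finite and ends at $g$.

The functions $f_m$ and $f_{m-1}$ agree outside $B(x_m,Dr_m)$. If they differ at a point $y$, then $\rho_m(y)=\max_{i\leq m}\rho_i(y)$, so their values at $y$ are within $\eta Dr_m$ of $f(y)$. Their values at $x_m$ then differ from $\lambda_m$ by at most
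$$
(M_1+\eta+M)Dr_m+(1+M)r_m\leq c_0Dr_m,
$$
and both belong to $\F(z_m,Dr_m)$. By Lemma \ref{l:packing}(i),
$$
|V(g)-V(f)|\leq\sum_m\omega(z_m,Dr_m)\leq\frac1T\sum_m\kappa(z_m,r_m)\leq\eps .
$$

\smallskip
\textit{Step 3. Definition of $V'$.}

Let $\mathbb B$ be the closed unit ball of $\R^n$, with its uniform probability $dv$. For $f\in X_M$ and $v\in\mathbb B$, set
$$
\theta(x,\lambda,v)=\frac{x+\delta(x,\lambda)v}{\|x+\delta(x,\lambda)v\|},\qquad\theta_{f,v}(x)=\theta(x,f(x),v).
$$
The maps $\theta_{f,v}-\mathrm{id}$ and $\theta(\cdot,\lambda,v)-\mathrm{id}$, from $S$ to $\R^n$, have Lipschitz norm $O(\|\delta\|_{C^1})$. If $\|\delta\|_{C^1}$ is small, then $\theta_{f,v}$ and $\theta(\cdot,\lambda,v)$ are bi-Lipschitz with constants uniformly close to $1$. They are onto, having degree one. We fix $\delta$ so small that $\delta<1/2$, every $\theta_{f,v}$ is $2$-Lipschitz, and
$$
f^v:=f\circ\theta_{f,v}^{-1}\in X_{M_1}.
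$$

The homeomorphism $(x,\lambda)\mapsto(\theta(x,\lambda,v),\lambda)$ of $S\times\R$ maps the graph of $f$ onto that of $f^v$. As it preserves heights, it does the same with their subgraphs. Therefore $f\mapsto f^v$ commutes with $\vee$ and $\wedge$.

Next, $(f,v)\mapsto f^v$ is continuous. Indeed, let $(f_k,v_k)\to(f,v)$, and write $\theta_k=\theta_{f_k,v_k}$ and $\theta_\infty=\theta_{f,v}$. Then $\theta_k^{\pm1}\to\theta_\infty^{\pm1}$ and $f_k^{v_k}\to f^v$ uniformly, and the differentials of $\theta_k$ converge in measure to that of $\theta_\infty$. The chain rule gives $(\nabla f_k^{v_k})\circ\theta_k\to(\nabla f^v)\circ\theta_\infty$ in $L^1$. Approximating $\nabla f^v$ in $L^1$ by continuous fields, we see that $(\nabla f^v)\circ\theta_k$ has the same limit. A change of variables yields $\nabla f_k^{v_k}\to\nabla f^v$ in $L^1$.

It follows that
$$
V'(f)=\int_{\mathbb B}V(f^v)\,dv
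$$
is a continuous valuation on $X_M$. Moreover,
$$
|f^v(y)-f(y)|=|f^v(y)-f^v(\theta_{f,v}(y))|\leq2M_1\delta(y,f(y)),
$$
so $|V-V'|\leq\eps$ by Step 2.

\smallskip
\textit{Step 4. The localization of $V'$.}

By Lemma \ref{l:layers}, applied with $M_1<M'$, we can define
$$
\nu'_f(E)=\int_{\mathbb B}\nu_{f^v}(\theta_{f,v}(E))\,dv.
$$
If $f=g$ on an open set $U$, then $\theta_{f,v}=\theta_{g,v}$ on $U$, and $f^v=g^v$ on the open set $\theta_{f,v}(U)$. So $\nu'$ is a localization of $V'$, and $\|\nu'\|\leq\|\nu\|$.

On $Z_f$ the map $\theta_{f,v}$ is the identity and $f^v=f$. Thus $Z_f\subset Z_{f^v}$, and $\nu'_f$ is absolutely continuous on $Z_f$ by Step 1. If $x\notin Z_f$, the image of $dv$ under $v\mapsto\theta_{f,v}(x)$ has a density bounded by some $c(x)<\infty$. Also $f^v(\theta_{f,v}(x))=f(x)$ and $\theta_{f,v}(B(x,r))\subset B(\theta_{f,v}(x),2r)$. Lemma \ref{l:packing}(ii), with $\lambda=f(x)$ and radius $2r\leq1$, gives
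$$
|\nu'_f|(B(x,r))\leq\int_{\mathbb B}\psi(\theta_{f,v}(x))\,dv\leq c(x)\,C\|\nu\|(2r)^{n-1}.
$$
By the differentiation theorem, $\nu_f'$ has no singular part on $S\setminus Z_f$ either.
\end{proof}

\begin{proposition}\label{p:ac}
Let $V$ be a $\tau$-continuous valuation on $\Lip$ and $M>0$. Then $V|_{X_M}$ has an absolutely continuous localization.
\end{proposition}

\begin{proof}
Let $Y_k=X_{M+2^{-k}}$ and $V_0=V|_{Y_0}$. Suppose that $V_k$ is a continuous valuation on $Y_k$. Lemma \ref{l:bounded}, Proposition \ref{p:HB} and Lemma \ref{l:approx} give a continuous valuation $V_k'$ on $Y_{k+1}$ with $|V_k-V_k'|\leq2^{-k}$, and an absolutely continuous localization $\nu^k$ of $V'_k$ with $\|\nu^k\|\leq3\sup|V_k|$. Put $V_{k+1}=V_k-V'_k$ on $Y_{k+1}$. Then $V=\sum V'_k$ on $X_M$ and $\sum\|\nu^k\|<\infty$, so we can take $\nu_f=\sum_k\nu^k_f$.
\end{proof}

\section{Definition of the kernel}\label{s:kernel}

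Let $V$ be a $\tau$-continuous valuation, let $M>0$, and let $\nu$ be an absolutely continuous localization of $V$ on $X_{2M+2}$. As in the theory of local functionals \cite{BD}, we obtain the kernel from affine functions. For $(x,\lambda,p)\in\mathcal J$ with $|\lambda|,\|p\|\leq M$, set
$$
\ell_{\lambda,p}=\lambda+\langle p,\cdot\rangle\in X_{2M},\qquad\varphi_{x,r}=\Big(1-\frac{d(\cdot,x)}r\Big)^+,
$$
and
$$
q_j(x,\lambda,p)=\frac{\int\varphi_{x,1/j}\,d\nu_{\ell_{\lambda,p}}}{\int\varphi_{x,1/j}\,dy},\qquad j\in\N.
$$
The functions $q_j$ are continuous by Lemma \ref{l:layers}. Let $K_M=\lim_jq_j$ where the limit exists and is finite, and $K_M=0$ on the rest of $\mathcal J$. This is a Borel function.

\begin{lemma}\label{l:kernel}
For every $f\in X_M$, the density $D_f$ of $\nu_f$ satisfies
$$
D_f(x)=K_M(x,f(x),\nabla f(x))\quad\text{for a.e. }x\in S.
$$
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$, a sign $s\in\{-1,1\}$ and a Borel set $E$ with $|E|>0$ such that, for every $x\in E$,
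$$
s\big(q_j(x,f(x),\nabla f(x))-D_f(x)\big)>2\eps\quad\text{for infinitely many }j.
$$
We may assume that each $x\in E$ is a point of differentiability of $f$ and a Lebesgue point of $\nabla f$ and $D_f$. The function $\ell_x=\ell_{f(x),\nabla f(x)}$ has the same value and gradient as $f$ at $x$. Hence, given $k\in\N$, for each $x\in E$ there is $r<1/k$ such that $|\ell_x-f|\leq r/k$ on $B(x,r)$ and
$$
\int_{B(x,2r)}\|\nabla\ell_x-\nabla f\|\,dy\leq\frac{|B(x,2r)|}k,\qquad s\int\varphi_{x,r}\,d(\nu_{\ell_x}-\nu_f)\geq\eps\int\varphi_{x,r}\,dy.
$$
By Vitali's lemma, select finitely many such pairs $(x_i,r_i)$ with the balls $B(x_i,2r_i)$ disjoint and $\sum|B(x_i,10r_i)|\geq|E|/2$. Then $\varphi_k=\sum_i\varphi_{x_i,r_i}$ satisfies $\int\varphi_k\,dy\geq c|E|$, where $c=c(n)>0$. Define
$$
f_k=\big[f,\ell_{x_i},(2r_i-d(\cdot,x_i))^+/k\big]\quad\text{on }B(x_i,2r_i),
$$
and $f_k=f$ elsewhere. We have $f_k\in X_{2M+1}$ and $d_\tau(f_k,f)\leq4/k$. Moreover $f_k=\ell_{x_i}$ on $B(x_i,r_i)$, so $\|(f_k-f)\nabla\varphi_k\|_\infty\leq1/k$. By locality,
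$$
s\int\varphi_k\,d(\nu_{f_k}-\nu_f)\geq c\eps|E|
$$
for every $k$, which contradicts Lemma \ref{l:layers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
Take $\nu$ from Proposition \ref{p:ac} and $K=K_M$. For $f\in X_M$ we have $V(f)=\int D_f\,dx$ and $\|D_f\|_1\leq\|\nu\|$, so Lemma \ref{l:kernel} gives the result.
\end{proof}

If $V$ is rotation invariant, we take $\nu$ from Proposition \ref{p:invariant} instead. Then the $q_j$ are uniformly bounded and $q_j(Rx,\lambda,Rp)=q_j(x,\lambda,p)$, so they depend only on $\lambda$ and $\|p\|$. We can thus regard $K_M$ as a bounded Borel function on $[-M,M]\times[0,M]$, and
\begin{equation}\label{eq:KM}
V(f)=\int_SK_M(f,\|\nabla f\|)\,dx\qquad(f\in X_M).
\end{equation}

\section{Integral representation of rotation invariant valuations}\label{s:invariant}

To study the kernels in \eqref{eq:KM} we use functions of the latitude. For a function $g$ on $[-\frac\pi2,\frac\pi2]$, write $\hat g(x)=g(\arcsin x_n)$. If $\|g\|_\infty,L(g)\leq M$, then $\hat g\in X_M$, and \eqref{eq:KM} becomes
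\begin{equation}\label{eq:zonal}
V(\hat g)=\int_{-\pi/2}^{\pi/2}K_M(g(t),|g'(t)|)\,w(t)\,dt,
\end{equation}
where $w$ is the probability density proportional to $\cos^{n-2}t$.

In the next two lemmas, $V$ is $\tau$-continuous and $K_M$ is any bounded Borel function satisfying \eqref{eq:KM}. Note that $K_M(\lambda,0)=V(\lambda)$. The first lemma uses saw functions, as in \cite[Section 7]{CPTV2}. Let $s_{\lambda,\gamma,h}$ be a periodic function which runs back and forth between $\lambda-h$ and $\lambda+h$ with slopes $\pm\gamma$. Let also
$$
\beta_M(\gamma)=\sup\{|V(f)-V(\lambda)|:f\in X_M,\ |\lambda|\leq M,\ d_\tau(f,\lambda)\leq2\gamma\}.
$$
This function is nondecreasing. It tends to $0$ as $\gamma\to0$, because the constants form a compact subset of $X_M$.

\begin{lemma}\label{l:saw}
Let $0<\gamma\leq M$. For a.e. $\lambda\in[-M,M]$,
$$
K_M(\lambda,\gamma)=\lim_{h\to0^+}V(\hat s_{\lambda,\gamma,h})\quad\text{and}\quad|K_M(\lambda,\gamma)-V(\lambda)|\leq\beta_M(\gamma).
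$$
\end{lemma}

\begin{proof}
Split the integral \eqref{eq:zonal} along the intervals of monotonicity of $s_{\lambda,\gamma,h}$, which have length $2h/\gamma$. Since $K_M$ is bounded and $w$ is uniformly continuous, for $|\lambda|<M$ we get
$$
V(\hat s_{\lambda,\gamma,h})=\frac1{2h}\int_{\lambda-h}^{\lambda+h}K_M(u,\gamma)\,du+o(1)\qquad(h\to0).
$$
This gives the identity at the Lebesgue points of $K_M(\cdot,\gamma)$. The inequality follows from $d_\tau(\hat s_{\lambda,\gamma,h},\lambda)\leq h+\gamma$.
\end{proof}

We will need the Jankov--von Neumann selection theorem \cite[Theorems 18.1 and 21.10]{Kechris}: if $Y$ is a Polish space and $G\subset\R\times Y$ is Borel, then the projection $P$ of $G$ on $\R$ is Lebesgue measurable, and $G$ contains the graph of a Lebesgue measurable map $P\to Y$.

\begin{lemma}\label{l:caratheodory}
For a.e. $\lambda\in[-M,M]$, the function $K_M(\lambda,\cdot)$ is continuous on $(0,M]$.
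\end{lemma}

\begin{proof}
Fix $0<\alpha<M$ and $I=[a,b]\subset[-M,M]$ with $b-a\leq\alpha$. It suffices to show that the restriction of $K_M(\lambda,\cdot)$ to $[\alpha,M]$ is continuous for a.e. $\lambda\in I$.

For a Borel function $\gamma:I\to[\alpha,M]$, put $T_\gamma(\lambda)=\int_a^\lambda du/\gamma(u)\in[0,1]$. Let $g_\gamma$ be the inverse of $T_\gamma$, extended by $a$ on the left and by $b$ on the right. Then $g_\gamma'=\gamma\circ g_\gamma$ a.e. on $[0,T_\gamma(b)]$, and \eqref{eq:zonal} gives
\begin{equation}\label{eq:ramp}
\begin{aligned}
V(\hat g_\gamma)={}&\int_IK_M(\lambda,\gamma(\lambda))\frac{w(T_\gamma(\lambda))}{\gamma(\lambda)}\,d\lambda\\
&+V(a)\int_{-\pi/2}^0w\,dt+V(b)\int_{T_\gamma(b)}^{\pi/2}w\,dt .
\end{aligned}
\end{equation}
Suppose that $\gamma_k\to\gamma_0$ uniformly. Then $T_{\gamma_k}\to T_{\gamma_0}$ and $g_{\gamma_k}\to g_{\gamma_0}$ uniformly. For every $\gamma$ and every bounded Borel function $u$ we have $\int_0^{T_\gamma(b)}|u\circ g_\gamma|\leq\alpha^{-1}\int_I|u|$. Approximating $\gamma_0$ in $L^1(I)$ by continuous functions, we deduce that $g_{\gamma_k}'\to g_{\gamma_0}'$ in $L^1$. Hence $V(\hat g_{\gamma_k})\to V(\hat g_{\gamma_0})$. The weights in \eqref{eq:ramp} converge uniformly, so
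\begin{equation}\label{eq:weak}
\int_I\big(K_M(\lambda,\gamma_k(\lambda))-K_M(\lambda,\gamma_0(\lambda))\big)\frac{w(T_{\gamma_0}(\lambda))}{\gamma_0(\lambda)}\,d\lambda\to0 .
\end{equation}

For $\eps>0$ and $s\in\{-1,1\}$, consider the Borel set of all points $(\lambda,(\gamma_k)_{k\geq0})$, with $\lambda\in I$ and $\gamma_k\in[\alpha,M]$, such that
$$
|\gamma_k-\gamma_0|\leq\frac1k\quad\text{and}\quad s\big(K_M(\lambda,\gamma_k)-K_M(\lambda,\gamma_0)\big)\geq\eps\qquad\text{for all }k\geq1.
$$
If the assertion fails, then for some rational $\eps$ and some $s$ the projection of this set on $I$ has positive measure. Take a measurable selection $(\gamma_k(\lambda))_{k\geq0}$ and a Borel set of positive measure on which it is Borel. Put $\gamma_k=M$ on the rest of $I$, for all $k\geq0$. As $w>0$ on $[0,1]$, these functions contradict \eqref{eq:weak}.
\end{proof}

For the converse we must handle kernels which are only measurable in $\lambda$. Integrands of this kind appear in the semicontinuity theorem of De Giorgi, Buttazzo and Dal Maso \cite{DBD}, and the next lemma is close to the theorem of Marcus and Mizel on superposition operators \cite{MM}.

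\begin{lemma}\label{l:sufficiency}
If $K$ is admissible, then $V_K$ is a $\tau$-continuous, rotation invariant valuation.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:VK} is bounded and measurable, and invariance is clear. The valuation identity holds a.e. for the integrands, since $\nabla f=\nabla g$ a.e. on $\{f=g\}$.

Let $(f_k)\subset X_M$ be $\tau$-convergent to $f$, and put
$$
\Delta_k=|K(f_k,\|\nabla f_k\|)-K(f,\|\nabla f\|)|.
$$
By (K1) it suffices to prove that $\Delta_k\to0$ in measure. By (K3), $\Delta_k\to0$ a.e. on $\{\nabla f=0\}$. On the complement of this set, $H^{n-1}$ is absolutely continuous with respect to $\mu=\|\nabla f\|^2dx$. So it remains to prove convergence in $\mu$-measure.

Let $\eps>0$. By (K2), $\lambda\mapsto K(\lambda,\cdot)$ is a Borel map into the separable space $C([0,M])$. Lusin's theorem gives an open set $U\subset\R$ of measure less than $\eps$ such that $K$ is continuous on $([-M,M]\setminus U)\times[0,M]$; this is Scorza Dragoni's theorem. Hence, for every $\alpha>0$,
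\begin{equation}\label{eq:Lusin}
\limsup_k\mu(\{\Delta_k>\alpha\})\leq\mu(f^{-1}(U))+\limsup_k\mu(f_k^{-1}(U)).
\end{equation}
Let $\Psi(\lambda)=\int_{-\infty}^\lambda\chi_U\in[0,\eps]$. For every smooth tangent field $\xi$ and every $g\in X_M$,
$$
\int_S\chi_U(g)\langle\nabla g,\xi\rangle\,dx=-\int_S\Psi(g)\operatorname{div}\xi\,dx\leq\eps\|\operatorname{div}\xi\|_1 .
$$
Writing $\|\nabla f\|^2=\langle\nabla f-\nabla g,\nabla f\rangle+\langle\nabla g,\nabla f-\xi\rangle+\langle\nabla g,\xi\rangle$, we obtain
$$
\mu(g^{-1}(U))\leq M\|\nabla f-\nabla g\|_1+M\|\nabla f-\xi\|_1+\eps\|\operatorname{div}\xi\|_1 .
$$
So the left side of \eqref{eq:Lusin} is at most $2M\|\nabla f-\xi\|_1+2\eps\|\operatorname{div}\xi\|_1$. Let $\eps\to0$, and then let $\xi\to\nabla f$ in $L^1$.
\end{proof}

We now have all the ingredients for the classification.

\main*

\begin{proof}
Sufficiency is Lemma \ref{l:sufficiency}. Conversely, let $V$ be a $\tau$-continuous, rotation invariant valuation, and take $K_M$ as in \eqref{eq:KM} for each $M\in\N$. Apply Lemma \ref{l:caratheodory}, and apply Lemma \ref{l:saw} for all rational $\gamma$. Since the limit in Lemma \ref{l:saw} does not depend on $M$, we find a Borel null set $N\subset\R$ such that, for every $M\in\N$ and $\lambda\in[-M,M]\setminus N$,
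\begin{itemize}
\item $K_M(\lambda,\cdot)$ is continuous on $(0,M]$;
\item $K_M(\lambda,\gamma)=K_{M+1}(\lambda,\gamma)$ for $0\leq\gamma\leq M$;
\item $|K_M(\lambda,\gamma)-V(\lambda)|\leq\beta_M(\gamma)$ for $0\leq\gamma\leq M$.
\end{itemize}
The last two properties pass from rational to real $\gamma$ by the first one, approximating $\gamma$ from below. Define
$$
K(\lambda,\gamma)=\begin{cases}K_M(\lambda,\gamma)&\text{if }\lambda\notin N\text{ and }M\geq\max\{|\lambda|,\gamma\},\\ V(\lambda)&\text{if }\lambda\in N.\end{cases}
$$
This is a Borel function satisfying (K1). As $\beta_M(\gamma)\to0$ when $\gamma\to0$ and $\lambda\mapsto V(\lambda)$ is continuous, it also satisfies (K2) and (K3). Let $f\in X_M$. We have $\nabla f=0$ a.e. on $f^{-1}(N)$, and $K(\lambda,0)=K_M(\lambda,0)$ for all $|\lambda|\leq M$. Thus $K(f,\|\nabla f\|)=K_M(f,\|\nabla f\|)$ a.e., and $V(f)=V_K(f)$.

Suppose now that $K$ and $K'$ are admissible. If $V_K=V_{K'}$, Lemma \ref{l:saw} shows that, for a.e. $\lambda$, the functions $K(\lambda,\cdot)$ and $K'(\lambda,\cdot)$ agree at all positive rationals. By (K2) they coincide. Conversely, if they coincide for a.e. $\lambda$, then $K(\cdot,0)=K'(\cdot,0)$ by (K3), and the argument just given yields $V_K=V_{K'}$.
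\end{proof}

\section{A valuation with no kernel and final remarks}\label{s:example}

The valuation of Theorem \ref{t:example} will be built from functionals of one variable. Each of them is small on functions of moderate slope. Yet it is large on many functions $G_k$ whose steep parts are disjoint pieces of a single graph. A kernel can assign only a finite mass to that graph, so it is forced to be large at moderate slopes.

By a \textit{point functional} we mean a finite sum $\sum_\xi\Phi_\xi(g(\xi))$, where the functions $\Phi_\xi:\R\to\R$ are continuous. It is a valuation, and it is continuous under uniform convergence.

\begin{lemma}\label{l:block}
Let $\Lambda\geq1$, $N\in\N$ and $s>0$. There is a point functional $\mathcal A$, with points $\xi\in[0,s/9]$ and functions $\Phi_\xi$ vanishing outside $(0,s/5)$, such that
$$
|\mathcal A(g)|\leq4L(g)/\Lambda
$$
for every Lipschitz function $g$ on $[0,s/9]$. Moreover, there are disjoint Borel sets $E_1,\dots,E_N\subset[0,s/9]$ and Lipschitz functions $\Gamma,G_k,P_k:\R\to[0,s/10]$, $1\leq k\leq N$, supported in $[-s/10,3s/10]$, such that
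\begin{itemize}
\item[(i)] $\mathcal A(G_k)=1/2$, $L(\Gamma)\leq4\Lambda$ and $L(P_k)\leq1$;
\item[(ii)] $G_k=\Gamma$ on $E_k$, and $G_k(t)\in\{0,P_k(t)\}$ for $t\notin E_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_k=s(10\Lambda)^{-k}$ for $k\geq0$, and $h_k=\Lambda b_k=b_{k-1}/10$ for $k\geq1$. Note that $\sum_{l>k}b_l\leq b_k/9$. For $\sigma\in\{0,1\}^N$ let $\xi_\sigma=\sum_{k=1}^N\sigma_kb_k$. With $F(u)=(1-2|u-1|)^+$, define
$$
\mathcal A(g)=2^{-N}\sum_\sigma\sum_{k=1}^N(2\sigma_k-1)\,F\big(g(\xi_\sigma)/h_k\big).
$$
The supports $[h_k/2,3h_k/2]$ of the functions $F(\cdot/h_k)$ are disjoint subsets of $(0,s/5)$. So $|\mathcal A|\leq1$, which gives the estimate if $L(g)\geq\Lambda/4$. If $L(g)<\Lambda/4$, write
$$
\mathcal A(g)=2^{-N}\sum_\sigma\sum_{k:\,\sigma_k=0}\Big(F\big(g(\xi_\sigma+b_k)/h_k\big)-F\big(g(\xi_\sigma)/h_k\big)\Big).
$$
Each difference is at most $2L(g)/\Lambda$ in absolute value, and vanishes unless $g(\xi_\sigma)\in[h_k/4,7h_k/4]$. For a given $\sigma$ this happens for at most one $k$, and the estimate follows.

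Let $Y_k=\{\sum_{l<k}\sigma_lb_l:\sigma\in\{0,1\}^N\}$. Distinct points of $Y_k$ are at distance at least $8b_{k-1}/9$. We define $G_k$ as a sum of trapezoids, one for each $y\in Y_k$. The trapezoid rises from $0$ to $h_k$ on $[y+b_k/4,y+b_k/2]$, stays constant up to $y+2b_k$, and then descends to $0$ with slope $-1$. We define $P_k$ in the same way, except that the rise takes place on $[y+b_k/2-h_k,y+b_k/2]$. For fixed $k$, the trapezoids are supported in the disjoint intervals $[y-b_{k-1}/10,y+3b_{k-1}/10]$. We have $G_k(\xi_\sigma)=\sigma_kh_k$, and so $\mathcal A(G_k)=1/2$.

The intervals $[y+b_k/4,y+3b_k/4]$, for $1\leq k\leq N$ and $y\in Y_k$, lie in different gaps of the set $\{\xi_\sigma\}$, so they are disjoint. Let $\Gamma$ be the symmetric tent of height $h_k$ on each of them, and zero elsewhere. Its slopes are $0$ and $\pm4\Lambda$. Property (ii) holds with $E_k=\bigcup_{y\in Y_k}[y+b_k/4,y+b_k/2]$.
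\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
In this proof $|J|$ denotes the length of an interval $J$. For $i,N\geq1$, divide $I_i=[2^{-i},2^{1-i}]$ into $4^N$ equal closed intervals, which we call \textit{cells of type $(i,N)$}.

\smallskip
\textit{Step 1. The functional of a cell.}

Let $J=[a,a+\ell]$ be a cell of type $(i,N)$. Apply Lemma \ref{l:block} with this $N$, with $\Lambda=2^i$ and with $s=2^{-N}\ell/4$. Put $z_J(t)=\operatorname{dist}(t,\R\setminus J)$ and $t_j=a+\ell/4+js$, for $0\leq j<2^N$. For a Lipschitz function $g$ on $[0,1]$, define
$$
W_J(g)=\Lambda s\sum_j\mathcal A\big((g-z_J)(t_j+\cdot)\big).
$$
This is a point functional whose points are interior to $J$ and whose functions $\Phi_\xi$ vanish outside $(\ell/4,\ell/2)$. If the $j$-th term is nonzero, then $g$ takes on $J$ a value in $(\ell/4+js,\ell/4+js+s/2)$. If exactly $m$ terms are nonzero, $g(J)$ therefore covers a part of $(\ell/4,\ell/2)$ of length at least $(m-2)s$. Hence
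\begin{equation}\label{eq:cell}
|W_J(g)|\leq4(1+L(g))\,ms\leq4(1+L(g))\Big(\int_{J\cap\{\ell/4<g<\ell/2\}}|g'|\,dt+2^{-N}\ell\Big).
\end{equation}

\smallskip
\textit{Step 2. The valuation.}

Two distinct cells either have disjoint interiors, or have lengths differing by a factor of at least $4$. So the domains of integration in \eqref{eq:cell} are essentially disjoint, and
$$
\sum_{|J|\leq\eps}|W_J(g)|\leq4(1+L(g))\Big(\int_{\{0<g<\eps\}}|g'|\,dt+\sum_{2^{-i}4^{-N}\leq\eps}2^{-i-N}\Big).
$$
Thus $W=\sum_JW_J$ is a valuation on the Lipschitz functions on $[0,1]$, and $|W(g)|\leq4(1+L(g))^2$. If $g_k$ is $\tau$-convergent to $g$ on $[0,1]$, then
$$
\limsup_k\int_{\{0<g_k<\eps\}}|g'_k|\,dt\leq\int_{\{0\leq g\leq\eps\}}|g'|\,dt.
$$
The right side tends to $0$ with $\eps$, because $g'=0$ a.e. on $\{g=0\}$. Only finitely many cells are longer than $\eps$, so $W(g_k)\to W(g)$.

For $e\in S^{n-2}$, consider the meridian arc $m_e(t)=(e\cos t,\sin t)$, $t\in[0,1]$. With $de$ the invariant probability on $S^{n-2}$, set
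$$
V(f)=\int_{S^{n-2}}W(f\circ m_e)\,de.
$$
The integrand is bounded and is a pointwise limit of continuous functions of $e$, so $V$ is a well-defined valuation. By Fubini's theorem, $\tau$-convergence on $S$ implies $\tau$-convergence on a.e. meridian. By dominated convergence, $V$ is $\tau$-continuous. Clearly $V(\hat g)=W(g)$.

\smallskip
\textit{Step 3. There is no kernel.}

Suppose that $K$ satisfies \eqref{eq:general}, with an integrable integrand, for every $f$. Write $K[g](x)=K(x,\hat g(x),\nabla\hat g(x))$ and $\hat E=\{x\in S:\arcsin x_n\in E\}$. If $g=h$ on a Borel set $E$, then $K[g]=K[h]$ a.e. on $\hat E$. For a closed interval $I\subset[0,1]$ and $L>0$, define
$$
a_L(I)=\sup\Big\{\int_{\hat I}|K[g]|\,dx:\ L(g)\leq L,\ g=0\text{ on }\R\setminus I\Big\}\in[0,\infty].
$$
A finite or countable sum of $L$-Lipschitz functions supported in nonoverlapping intervals is $L$-Lipschitz. This has two consequences for nonoverlapping intervals $J_m$:
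\begin{itemize}
\item[(a)] if they all lie in $I$, then $\sum_ma_L(J_m)\leq a_L(I)$;
\item[(b)] if there are infinitely many of them, then $a_L(J_m)\to0$, since otherwise some $K[g]$ would not be integrable.
\end{itemize}

Let $J$ be a cell of type $(i,N)$, with the notation of Step 1. For $g\in\{\Gamma,G_k,P_k\}$ put $g^J=z_J+\sum_jg(\cdot-t_j)$, and let $E_k^J=\bigcup_j(t_j+E_k)$. The translates in this sum have disjoint supports, contained in $J$. We have $W_J(z_J)=0$ and $W_J(G_k^J)=2^i|J|/8$. Wherever $G_k^J$ and $z_J$ differ, both take values in $(|J|/5,|J|/2)$. Therefore $W_{J'}(G_k^J)=W_{J'}(z_J)$ for every other cell $J'$. By Lemma \ref{l:block}(ii),
$$
\frac{2^i|J|}8=\int_S\big(K[G_k^J]-K[z_J]\big)\,dx\leq\int_{\hat E_k^J}|K[\Gamma^J]|\,dx+\int_{\hat J}\big(|K[P_k^J]|+|K[z_J]|\big)\,dx.
$$
The sets $E_1^J,\dots,E_N^J$ are disjoint. Averaging over $k$ we get, with $L_i=1+2^{i+2}$,
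\begin{equation}\label{eq:key}
\frac{2^i|J|}8\leq\frac{a_{L_i}(J)}N+2a_2(J).
\end{equation}

Fix $i$. By (b), all but finitely many interior points of $I_i$ are interior to an interval $U$ with $a_{L_i}(U)<\infty$. Choose a compact set $Q\subset I_i$ of such points, with measure at least $2^{-i-1}$. Cover $Q$ by the interiors of finitely many such intervals $U_1,\dots,U_p$. For large $N$, every cell of type $(i,N)$ which meets $Q$ lies in one of them. Summing \eqref{eq:key} over these cells and using (a), we obtain
$$
\frac1{16}\leq\frac1N\sum_{l=1}^pa_{L_i}(U_l)+2a_2(I_i).
$$
Letting $N\to\infty$ gives $a_2(I_i)\geq1/32$ for every $i$. This contradicts (b).
\end{proof}

\begin{remark}
Conditions (K1)--(K3) impose no regularity in $\lambda$ for $\gamma>0$ beyond measurability and local boundedness. For instance, $a(\lambda)\gamma$ is admissible for every locally bounded Borel function $a$; the case $a=\chi_{[1,\infty)}$ is the example given in \cite[Section 8]{CPTV2}.
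\end{remark}

\begin{remark}
For $n\geq3$, invariance under $\mathbf{SO}(n)$ suffices in Theorem \ref{t:main}. Indeed, to obtain \eqref{eq:KM} we only used that the group is compact and acts transitively on the unit tangent vectors of $S^{n-1}$.
\end{remark}

\end{document}
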